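\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Yi}{\mathbf{Y}^\imath}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
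\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Twisted Yangians and Steinberg varieties: a short proof]{Twisted Yangians and Steinberg varieties of type C: a short proof of the theorem of Su and Yang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Su and Yang proved that the twisted Yangian of type $\mathrm{AIII}_{2n}^{(\tau)}$ maps to the equivariant homology of a Steinberg variety of type C, surjectively after specialization with $\hbar\neq0$. We derive this from two matrix identities and one dimension count. The argument also covers $\hbar=0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When an algebra maps onto a convolution algebra, the sheaf theory of \cite[Chapter 8]{CG97} supplies it with simple modules. The model is the work of Kazhdan and Lusztig on affine Hecke algebras \cite{KL87}. For quantum affine algebras of type A, such a map was found by Ginzburg and Vasserot \cite{GV93,V98}, following the construction of Beilinson, Lusztig and MacPherson over finite fields \cite{BLM90}. Nakajima \cite{Na01} and Varagnolo \cite{Va00} then related simply laced quantum loop algebras and Yangians to convolution on quiver varieties.

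For symmetric pairs of type AIII, the relevant flags are isotropic. The construction over finite fields is in \cite{BKLW18}, and K-theoretic constructions are in \cite{SW24,LSX26}. In equivariant homology, Dong and Ma \cite{DM19} worked with a closely related algebra before a current presentation of the twisted Yangian was known. That presentation was found by Lu and Zhang \cite{LZ25}, and Su and Yang \cite{SY26} used it to realize the twisted Yangian itself. An action of the twisted Yangian on the cohomology of the same cotangent bundles was obtained by Nakajima \cite{Na25} from stable envelopes. The purpose of this paper is to give a short proof of the theorem of Su and Yang.

To state it, fix $n,d\geq1$ and put $N=2n+1$. Let $G=\Sp(V)$ with $\dim V=2d$, and let $\mathfrak g$ be its Lie algebra. Write $\F$ for the variety of self-dual $N$-step flags in $V$. Put $\M=T^*\F$, and let $Z=\M\times_{\mathfrak g}\M$ be the fiber product over the moment map. The group $\C^*$ dilates the cotangent fibers with weight $\hbar$. The equivariant Borel--Moore homology with complex coefficients
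\[\bA:=H_*^{G\times\C^*}(Z)\]
is a $\C[\mathfrak g]^G[\hbar]$-algebra under convolution. Let $\Yi$ be the twisted Yangian of Definition \ref{def:Y}.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
There is a $\C[\hbar]$-algebra homomorphism $\Psi:\Yi\to\bA$ whose image spans $\bA$ over $\C[\mathfrak g]^G$. In particular, the specialization of $\Psi$ at any semisimple $(s,t)\in\mathfrak g\times\C$ is surjective.
\end{thm}

The existence of $\Psi$ and the surjectivity for $t\neq0$ make up \cite[Theorem 1.1]{SY26}. Our $\Psi$ is their map. The unspecialized statement and the case $t=0$ come at no extra cost.

We now compare the proofs. In \cite{SY26}, the relations are checked case by case in a faithful module. The Serre relation at the middle nodes is computed in degree zero by expanding triple products, and the higher degrees are supplied by a reduction from \cite{LZ25}. Surjectivity rests on a calculus of compositions of $G$-orbits in $\F\times\F$, an induction over these orbits as in \cite{V98}, and further lemmas on the resulting generators. We know of no other proof.

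Here the two halves go as follows.
\begin{enumerate}
\item Localization turns the generators into matrices. At $\hbar=0$ these generate an algebra of symmetric tensors, whose graded dimension is the one that the Bruhat decomposition gives for $\bA/\hbar\bA$. This proves generation and faithfulness together. No composition of orbits is computed.
\item The matrix of $b_{i,r}$ is a combination of matrices $E_{i,a}$, each of which moves one dual pair of basis vectors in a flag. These satisfy two identities (Lemma \ref{lem:two}), uniform in the nodes. All defining relations follow from them, including the Serre relations in every degree.
\end{enumerate}
The only outside inputs are the formalism of convolution, the Bruhat decomposition and the localization theorem. About $\Yi$ we use nothing but its definition.

Several ingredients have a history. The classes and formulas of Section \ref{sec:operators} are those of \cite{SY26}, and Lemma \ref{lem:loc} is a fixed point form of \cite[Lemme 2]{V93}. Passing to the current algebra is a standard device for Yangians, and the generation of symmetric tensors by power sums is classical \cite{We39}. For the type A counterpart of the surjection, see \cite{BI25}. Splitting a current into simple poles and summing residues is the usual method for GKLO representations \cite{GKLO05,SSX25}. It is also known that Serre relations follow from quadratic ones up to a polynomial factor; compare the appendix of \cite{SSWX26} in the $q$-deformed setting.

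Section \ref{sec:con} contains the two geometric lemmas, and Section \ref{sec:operators} defines the generators. Section \ref{sec:main} reduces the main theorem to two statements, which are proved in Sections \ref{sec:surj} and \ref{sec:relations}.

\section{Convolution on the Steinberg variety of type C}\label{sec:con}

\subsection{Isotropic flags}

Put $I=\{1,\dots,2n\}$ and $J=\{\pm1,\dots,\pm d\}$. Write $\tau i=N-i$ for $i\in I$, and $\bar k=N+1-k$ for $1\leq k\leq N$. Since $N$ is odd, $\tau i\neq i$.

A point of $\F$ is a chain $F=(0=V_0\subseteq\dots\subseteq V_N=V)$ with $V_k^\perp=V_{N-k}$. Each component of $\F$ is a projective $G$-orbit. We write $\cV_k$ for the tautological bundles.

Choose a basis $(\epsilon_a)_{a\in J}$ of $V$ in which $\epsilon_a$ pairs only with $\epsilon_{-a}$. Let $T\subset G$ be the diagonal torus and let $x_a=-x_{-a}$ be the weight of $\epsilon_a$. Put
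\[\bR=\C[x_1,\dots,x_d],\qquad \bK=\C(x_1,\dots,x_d,\hbar),\qquad \deg x_a=\deg\hbar=1.\]
The Weyl group $W=\mathbb Z_2^d\rtimes S_d$ acts on $J$ by signed permutations, and $\C[\mathfrak g]^G=\bR^W$. The $T$-fixed points of $\F$ are indexed by the $W$-set
\[\Lambda=\big\{\lambda:J\to\{1,\dots,N\}\ \big|\ \lambda(-a)=\overline{\lambda(a)}\big\}\simeq\{1,\dots,N\}^d.\]
The flag $F_\lambda$ has $V_k=\Span\{\epsilon_a\mid\lambda(a)\leq k\}$. We call $\lambda(a)$ the \emph{level} of $a$. If $\lambda(a)=i\in I$, we obtain $\lambda^a\in\Lambda$ from $\lambda$ by the following move:
\begin{equation}\label{eq:move}
a\text{ goes from level }i\text{ to }i+1,\qquad -a\text{ goes from level }\tau i+1\text{ to }\tau i.
\end{equation}

\subsection{The graded dimension}

For a smooth $G$-stable subvariety $\cO\subset\F\times\F$, let $Z_\cO$ be its conormal bundle. With the usual sign change in the second factor, $Z_\cO\subset Z$. If $\cO$ is an orbit, then $Z_\cO$ is the whole preimage of $\cO$ in $Z$.

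Let $Z'$ be the part of $Z$ over a component of $\F\times\F$ of complex dimension $m$. We place $H^{G\times\C^*}_{2m-2k}(Z')$ in degree $k$. Convolution adds these degrees \cite[\S2.7]{CG97}, and $[Z_\cO]$ has degree $0$ for closed $\cO$. We will compare $\bA$ with the graded algebra of equivariant matrices
\[\bS=\{M\in\Mat_\Lambda(\bR)\mid M_{\sigma\lambda,\sigma\mu}=\sigma(M_{\lambda\mu})\text{ for all }\sigma\in W\}.\]

\begin{lem}\label{lem:dim}
We have $\bA=\bigoplus_{k\in\mathbb Z_{\geq0}}\bA_k$ and $\dim\bA_k=\sum_{l\leq k}\dim\bS_l$.
\end{lem}

\begin{proof}
By the Bruhat decomposition, $(\lambda,\mu)\mapsto\cO=G\cdot(F_\lambda,F_\mu)$ induces a bijection from $W$-orbits in $\Lambda^2$ to $G$-orbits in $\F\times\F$. The stabilizer of $(F_\lambda,F_\mu)$ is an intersection of two parabolic subgroups containing $T$. It is connected, and its Levi factor has Weyl group $W_{\lambda\mu}$, the stabilizer of $(\lambda,\mu)$ in $W$. Since $Z_\cO$ is a vector bundle over $\cO$, we get a graded isomorphism $H_*^{G\times\C^*}(Z_\cO)\simeq\bR^{W_{\lambda\mu}}[\hbar]$.

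Build up $Z$ from the $Z_\cO$ in order of increasing $\dim\cO$. No odd homology occurs, so the long exact sequences split. Thus $\bA\simeq\bigoplus\bR^{W_{\lambda\mu}}[\hbar]$ as a graded vector space, the sum being over representatives of the $W$-orbits in $\Lambda^2$. Taking the entries at these representatives also gives $\bS\simeq\bigoplus\bR^{W_{\lambda\mu}}$.
\end{proof}

\subsection{A localization formula}

We use the localization theorem \cite{AB84,AF24} in the following form. Let $X$ be a smooth $T\times\C^*$-variety with finitely many fixed points $p$. Then the classes $[p]$ form a basis of $H_*^{T\times\C^*}(X)\otimes_{\bR[\hbar]}\bK$, and
\begin{equation}\label{eq:AB}
\gamma\cdot[X]=\sum_p\frac{\gamma|_p}{\Eu(T_pX)}\,[p]\qquad\text{for }\gamma\in H^*_{T\times\C^*}(X),
\end{equation}
where $\Eu$ is the product of the weights.

The algebra $\bA$ acts by convolution on $H_*^{T\times\C^*}(\M)\otimes_{\bR[\hbar]}\bK$. Writing this action in the basis $f_\lambda=[F_\lambda]/\Eu(T_{F_\lambda}\F)$, we obtain an $\bR^W[\hbar]$-algebra homomorphism
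\[\rho:\bA\to\Mat_\Lambda(\bK).\]

\begin{lem}\label{lem:loc}
Let $\cO\subset\F\times\F$ be smooth, closed and $G$-stable, and let $\gamma\in H^*_{G\times\C^*}(\cO)$. The $(\lambda,\mu)$-entry of $\rho(\gamma\cdot[Z_\cO])$ vanishes unless $p=(F_\lambda,F_\mu)$ lies in $\cO$. In that case it is
\[\gamma|_p\prod_\omega\frac{\hbar-\omega}{\omega},\]
where $\omega$ runs over the weights of the tangent space $U$ at $p$ to the fiber of the first projection $\cO\to\F$.
\end{lem}

\begin{proof}
For a $T$-module with weights $\omega$, write $\Eu'=\prod(\hbar-\omega)$. The projection $\cO\to\F$ is equivariant, hence a submersion. So at $p$ the tangent space of $\cO$ is $T_{F_\lambda}\F\oplus U$ and the normal space is $T_{F_\mu}\F/U$. Therefore
\[\Eu(T_pZ_\cO)=\Eu(T_{F_\lambda}\F)\,\Eu(U)\,\Eu'(T_{F_\mu}\F)/\Eu'(U).\]
The self-intersection formula gives $[p]\star[F_\nu]=\delta_{\mu\nu}\Eu(T_{F_\mu}\M)[F_\lambda]$, that is,
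\[[p]\star f_\nu=\delta_{\mu\nu}\Eu'(T_{F_\mu}\F)\Eu(T_{F_\lambda}\F)\,f_\lambda.\]
Now apply \eqref{eq:AB} to $X=Z_\cO$.
\end{proof}

\section{The operators and their correspondences}\label{sec:operators}

\subsection{The matrices}

For $i\in I$ and $a\in J$, put
\[\varphi(y)=1+\frac\hbar y,\qquad\kappa_i=\frac{N-2i}4,\qquad\eta_i=\delta_{i,n}-\delta_{i,n+1},\qquad z_{i,a}=-x_a-\kappa_i\hbar.\]
Then
\begin{equation}\label{eq:z}
z_{\tau i,-a}=-z_{i,a},\qquad z_{i,a}-z_{j,b}=x_b-x_a+\tfrac{i-j}2\hbar.
\end{equation}
Let $E_{i,a}\in\Mat_\Lambda(\bK)$ be the matrix whose only nonzero entries are
\[(E_{i,a})_{\lambda,\lambda^a}=\Phi_a(\lambda):=\prod_{c\neq a,\ \lambda(c)=\lambda(a)}\varphi(x_c-x_a)\qquad\text{for }\lambda(a)=i.\]
Let $H_i(u)$ be the diagonal matrix with entries
\[H_i(u)_\lambda=\Big(1-\frac{\eta_i\hbar}{4u}\Big)\prod_{\lambda(c)=i}\varphi(u-z_{i,c})\prod_{\lambda(c)=i+1}\varphi(z_{i,c}-u).\]
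For $r\geq0$, define $B_{i,r}$ and $H_{i,r}$ by
\[B_{i,r}=\sqrt{-1}\sum_{a\in J}z_{i,a}^rE_{i,a},\qquad H_i(u)=1+\hbar\sum_{r\geq0}H_{i,r}u^{-r-1}.\]
The entries of $H_{i,r}$ lie in $\bR[\hbar]$. The substitution $c\mapsto-c$ shows that
\begin{equation}\label{eq:sym}
H_{\tau i}(u)=H_i(-u),\qquad\text{so that}\qquad H_{\tau i,r}=(-1)^{r+1}H_{i,r}.
\end{equation}

\subsection{The geometric classes}

Let $\xi$ and $\xi'$ run over the Chern roots of $\cV_i/\cV_{i-1}$ and $\cV_{i+1}/\cV_i$ respectively. The diagonal $\M\subset Z$ is the conormal bundle of the diagonal of $\F\times\F$, and $[\M]$ is the unit of $\bA$. Define $\mathscr H_{i,r}\in\bA_r$ as the coefficient of $u^{-r-1}$ in
\[\hbar^{-1}\bigg(\Big(1-\frac{\eta_i\hbar}{4u}\Big)\prod_\xi\varphi(u+\xi+\kappa_i\hbar)\prod_{\xi'}\varphi(-u-\xi'-\kappa_i\hbar)-1\bigg)\cdot[\M].\]

Next let $\cO_i\subset\F\times\F$ consist of the pairs $(F,F')$ such that $V_i'$ is a hyperplane in $V_i$ containing $V_{i-1}$, and $V'_k=V_k$ for $k\neq i,\tau i$. Given $F$, every such hyperplane occurs exactly once, with $V'_{\tau i}=(V'_i)^\perp$. Indeed, the only inclusion to be checked is $V'_n\subset V'_{n+1}$ when $i=n+1$. It holds because the line $V'_n/V_n$ in the symplectic space $V_n^\perp/V_n$ is isotropic. Thus $\cO_i$ is the projective bundle of hyperplanes in $\cV_i/\cV_{i-1}$.

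Let $\mathcal L_i$ be the line bundle on $\cO_i$ with fiber $V_i/V'_i$, and let $v_i$ be the locally constant function $\dim V_i/V_{i-1}$. Define
\[\mathscr B_{i,r}=\sqrt{-1}\,(-1)^{v_i-1}\big(-c_1(\mathcal L_i)-\kappa_i\hbar\big)^r\cdot[Z_{\cO_i}]\in\bA_r.\]

\begin{prop}\label{prop:rho}
We have $\rho(\mathscr H_{i,r})=H_{i,r}$ and $\rho(\mathscr B_{i,r})=B_{i,r}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:loc}. For the diagonal, $U=0$, and the weights of $\cV_k/\cV_{k-1}$ at $F_\lambda$ are the $x_c$ with $\lambda(c)=k$. This gives the first formula.

The fixed points of $\cO_i$ are the pairs $(F_\lambda,F_{\lambda^a})$ with $\lambda(a)=i$. At such a point $\mathcal L_i$ has weight $x_a$. The space $U=\Hom(V'_i/V_{i-1},V_i/V'_i)$ has the $v_i-1$ weights $\omega=x_a-x_c$, where $c\neq a$ and $\lambda(c)=i$. Since $(\hbar-\omega)/\omega=-\varphi(x_c-x_a)$, the second formula follows.
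\end{proof}

\section{Main results}\label{sec:main}

\subsection{The twisted Yangian}

Put $c_{ij}=2\delta_{ij}-\delta_{|i-j|,1}$ for $i,j\in I$. Braces denote the anticommutator, and $\Sym_{k_1,k_2}f(k_1,k_2)=f(k_1,k_2)+f(k_2,k_1)$.

\begin{definition}[{\cite[Definition 3.1]{LZ25}}]\label{def:Y}
The $\C[\hbar]$-algebra $\Yi$ has generators $h_{i,r},b_{i,r}$ ($i\in I$, $r\geq0$). They satisfy the quadratic relations
\begin{align}
&[h_{i,r},h_{j,s}]=0,\qquad h_{\tau i,0}=-h_{i,0},\label{Y1}\\
&[h_{i,0},b_{j,s}]=(c_{ij}-c_{\tau i,j})b_{j,s},\label{Y2}\\
&[h_{i,1},b_{j,s}]=(c_{ij}+c_{\tau i,j})b_{j,s+1}+\tfrac{c_{ij}-c_{\tau i,j}}2\hbar\{h_{i,0},b_{j,s}\},\label{Y3}\\
&[h_{i,r+2},b_{j,s}]-[h_{i,r},b_{j,s+2}]=\tfrac{c_{ij}-c_{\tau i,j}}2\hbar\{h_{i,r+1},b_{j,s}\}\label{Y4}\\
&\hspace{9em}+\tfrac{c_{ij}+c_{\tau i,j}}2\hbar\{h_{i,r},b_{j,s+1}\}+\tfrac{c_{ij}c_{\tau i,j}}4\hbar^2[h_{i,r},b_{j,s}],\notag\\
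&[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]=\tfrac{c_{ij}}2\hbar\{b_{i,r},b_{j,s}\}-2\delta_{\tau i,j}(-1)^rh_{j,r+s+1},\label{Y5}\\
&[b_{i,r},b_{j,s}]=\delta_{\tau i,j}(-1)^rh_{j,r+s}\qquad\text{if }c_{ij}=0,\label{Y6}
\end{align}
and, whenever $c_{ij}=-1$, the Serre relation
\begin{equation}\label{Y7}
\Sym_{k_1,k_2}[b_{i,k_1},[b_{i,k_2},b_{j,r}]]=\frac43\,\delta_{\tau i,j}\Sym_{k_1,k_2}(-1)^{k_1}\sum_{p=0}^{k_1+r}3^{-p}[b_{i,k_2+p},h_{\tau i,k_1+r-p}].
\end{equation}
\end{definition}

\subsection{The homomorphism}

The next two statements are independent of each other. They are proved in Sections \ref{sec:surj} and \ref{sec:relations} respectively.

\begin{thm}\label{thm:gen}
The map $\rho$ is injective, and the classes $\mathscr H_{i,r},\mathscr B_{i,r}$ generate $\bA$ as an $\bR^W[\hbar]$-algebra.
\end{thm}

\begin{thm}\label{thm:rel}
The matrices $H_{i,r},B_{i,r}$ satisfy \eqref{Y1}--\eqref{Y7}.
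\end{thm}

Together they give Theorem \ref{thm:intro}, in the following precise form.

\begin{thm}\label{thm:main}
The assignment $h_{i,r}\mapsto\mathscr H_{i,r}$, $b_{i,r}\mapsto\mathscr B_{i,r}$ extends to a $\C[\hbar]$-algebra homomorphism $\Psi:\Yi\to\bA$, and $\bA=\bR^W\cdot\Psi(\Yi)$. For every semisimple $(s,t)\in\mathfrak g\times\C$, with evaluation module $\C_{(s,t)}$, the induced map
\[\Yi/(\hbar-t)\longrightarrow\bA\otimes_{\bR^W[\hbar]}\C_{(s,t)}\]
is surjective.
\end{thm}

\begin{proof}
By Proposition \ref{prop:rho}, Theorem \ref{thm:rel} and the injectivity of $\rho$, the classes satisfy the defining relations. So $\Psi$ exists, and $\bA=\bR^W\cdot\Psi(\Yi)$ by Theorem \ref{thm:gen}. After specialization, the elements of $\bR^W$ become scalars.
\end{proof}

\section{Surjectivity and faithfulness}\label{sec:surj}

\subsection{The classical limit}

The identification $\Lambda=\{1,\dots,N\}^d$ gives
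\[\Mat_\Lambda(\bR)=\Mat_N(\C[x])^{\otimes d}.\]
Here $S_d$ permutes the factors. The $a$-th sign change acts on the $a$-th factor by the involution $x^re_{kl}\mapsto(-x)^re_{\bar k\bar l}$, where the $e_{kl}$ are the matrix units. The fixed subalgebra $\bD\subset\Mat_N(\C[x])$ of this involution is spanned by the elements
\[e^{(r)}_{kl}=x^re_{kl}+(-x)^re_{\bar k\bar l}=(-1)^re^{(r)}_{\bar k\bar l},\]
and $\bS=(\bD^{\otimes d})^{S_d}$. For $y\in\bD$, let $y_a$ be $y$ placed in the $a$-th factor, and put $\Delta(y)=y_1+\dots+y_d\in\bS$.

The denominators in our matrices are products of the $x_c-x_a$, so we may set $\hbar=0$. For $a>0$, the matrices $E_{i,a}$ and $E_{i,-a}$ then become $e_{i,i+1}$ and $e_{\bar i,\overline{i+1}}$ in the $a$-th factor. Expanding $H_i(u)$ to first order in $\hbar$ as well, we find
\begin{equation}\label{eq:limit}
\begin{aligned}
B_{i,r}|_{\hbar=0}&=\sqrt{-1}\,(-1)^r\Delta\big(e^{(r)}_{i,i+1}\big),\\
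H_{i,r}|_{\hbar=0}&=(-1)^r\Delta\big(e^{(r)}_{ii}-e^{(r)}_{i+1,i+1}\big)-\tfrac14\eta_i\delta_{r,0}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:classical}
The elements \eqref{eq:limit} generate $\bS$ as an $\bR^W$-algebra.
\end{lem}

\begin{proof}
Let $\bS'$ be the $\bR^W$-subalgebra they generate. Since $\Delta$ preserves commutators, $\mathfrak l=\Delta^{-1}(\bS')$ is a Lie subalgebra of $\bD$. It contains $e^{(r)}_{i,i+1}$ and $e^{(r)}_{ii}-e^{(r)}_{i+1,i+1}$. It also contains the scalar matrix $\sum_ke^{(r)}_{kk}$, which $\Delta$ sends into $\bR^W$. Hence it contains all $e^{(r)}_{kl}$ with $|k-l|\leq1$. For $l-k\geq2$ we have
\[\big[e^{(r)}_{k,k+1},e^{(0)}_{k+1,l}\big]\in e^{(r)}_{kl}+\Span\big\{e^{(r)}_{pq}\ \big|\ |p-q|=l-k-2\big\},\]
so $\mathfrak l=\bD$ by induction on $|k-l|$.

For $y\in\bD$, the elements $y_1,\dots,y_d$ commute. By Newton's identities, their product $y^{\otimes d}$ is a polynomial in the power sums $\Delta(y^m)$, so it lies in $\bS'$. The tensors $y^{\otimes d}$ span $(\bD^{\otimes d})^{S_d}$ by polarization.
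\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $\bA'\subset\bA$ be the graded $\bR^W[\hbar]$-subalgebra generated by the $\mathscr H_{i,r}$ and $\mathscr B_{i,r}$. The elements \eqref{eq:limit} lie in $\bS_r$. So, by Proposition \ref{prop:rho} and Lemma \ref{lem:classical}, setting $\hbar=0$ maps $\rho(\bA'_k)$ onto $\bS_k$. The kernel contains $\hbar\rho(\bA'_{k-1})$, whence
\[\dim\rho(\bA'_k)\geq\dim\bS_k+\dim\rho(\bA'_{k-1}).\]
By induction and Lemma \ref{lem:dim},
\[\dim\bA_k\geq\dim\bA'_k\geq\dim\rho(\bA'_k)\geq\sum_{l\leq k}\dim\bS_l=\dim\bA_k.\]
Thus $\bA'=\bA$, and $\rho$ is injective on each $\bA_k$. The matrices in $\rho(\bA'_k)$ have entries homogeneous of degree $k$, so $\rho$ is injective on $\bA$.
\end{proof}

\section{Verifying the relations}\label{sec:relations}

It remains to prove Theorem \ref{thm:rel}. We work in $\Mat_\Lambda(\bK)$, where the $z_{i,a}$ are scalars.

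\subsection{Two identities}

For fixed $i$, the points $z_{i,a}$ are distinct and nonzero. The finite poles of $uH_i(u)$ are simple and lie among them. Put
\[P_{i,a}=\hbar^{-1}\Res_{u=z_{i,a}}H_i(u).\]
The finite residues of a rational function add up to the coefficient of $u^{-1}$ in its expansion at infinity. Hence
\begin{equation}\label{eq:res}
H_{i,r}=\sum_{a\in J}z_{i,a}^rP_{i,a}\qquad\text{if }r\geq1\text{ or }\eta_i=0.
\end{equation}

\begin{lem}\label{lem:two}
Let $i,j\in I$ and $a,b\in J$, and put $z=z_{i,a}$, $w=z_{j,b}$. Then
\begin{multline}\label{eq:HE}
\big(u^2-w^2-\tfrac{c_{ij}c_{\tau i,j}}4\hbar^2\big)[H_i(u),E_{j,b}]\\
=\tfrac\hbar2\big((c_{ij}-c_{\tau i,j})u+(c_{ij}+c_{\tau i,j})w\big)\{H_i(u),E_{j,b}\},
\end{multline}
and
\begin{equation}\label{eq:EE}
(z-w)[E_{i,a},E_{j,b}]-\tfrac{c_{ij}}2\hbar\{E_{i,a},E_{j,b}\}=2\delta_{j,\tau i}\,\delta_{b,-a}\,zP_{i,a}.
\end{equation}
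\end{lem}

\begin{proof}
Put $g_{ij}(y)=(y+\frac{c_{ij}}2\hbar)/(y-\frac{c_{ij}}2\hbar)$. Both identities rest on the formula
\begin{equation}\label{eq:g}
\frac{\varphi(-y)^{\delta_{j,i+1}-\delta_{ij}}}{\varphi(y)^{\delta_{i,j+1}-\delta_{ij}}}=g_{ij}\big(y+\tfrac{i-j}2\hbar\big).
\end{equation}
Its two sides equal $\frac y{y+\hbar}$, $\frac{y+\hbar}{y-\hbar}$, $\frac{y-\hbar}y$ for $j=i-1$, $i$, $i+1$ respectively, and $1$ otherwise.

Let $\lambda(b)=j$. By \eqref{eq:move}, the index $b$ contributes to $H_i(u)_\lambda/H_i(u)_{\lambda^b}$ the left side of \eqref{eq:g} with $y=u-z_{i,b}$. By \eqref{eq:z}, this is $g_{ij}(u-w)$. The index $-b$ moves down from level $\tau j+1$ to $\tau j$, so it contributes $g_{i,\tau j}(u+w)^{-1}$. As $c_{i,\tau j}=c_{\tau i,j}$, we obtain
\[g_{\tau i,j}(u+w)\,H_i(u)E_{j,b}=g_{ij}(u-w)\,E_{j,b}H_i(u).\]
Clearing denominators gives \eqref{eq:HE}.

The left side of \eqref{eq:EE} is $L+L'$, where
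\[L=\big(z-w-\tfrac{c_{ij}}2\hbar\big)E_{i,a}E_{j,b}\]
and $L'$ is obtained from $L$ by exchanging $(i,a)$ with $(j,b)$.

\emph{The case $b\neq\pm a$.} The two moves commute, so $E_{i,a}E_{j,b}$ and $E_{j,b}E_{i,a}$ have their nonzero entries in the same places. These entries are $\Phi_a(\lambda)\Phi_b(\lambda^a)$ and $\Phi_b(\lambda)\Phi_a(\lambda^b)$, where $\lambda(a)=i$ and $\lambda(b)=j$. By \eqref{eq:move},
\[\frac{\Phi_b(\lambda^a)}{\Phi_b(\lambda)}=\varphi(x_a-x_b)^{\delta_{j,i+1}-\delta_{ij}}\,\varphi(-x_a-x_b)^{\delta_{i+j,N}-\delta_{i+j,N+1}}.\]
The last factor is symmetric in $(i,a)$ and $(j,b)$, so it cancels from the ratio of the two entries. Then \eqref{eq:g} with $y=x_b-x_a$ gives $E_{i,a}E_{j,b}=g_{ij}(z-w)E_{j,b}E_{i,a}$. This says that $L+L'=0$.

\emph{The case $b=a$.} The product $E_{i,a}E_{j,a}$ vanishes unless $j=i+1$, and then $z-w=-\frac\hbar2=\frac{c_{ij}}2\hbar$. So $L=0$, and $L'=0$ by symmetry.

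\emph{The case $b=-a$.} Both products vanish unless $j=\tau i$, which we now assume. Then $w=-z$, and $E_{i,a}E_{\tau i,-a}$ is diagonal and supported where $\lambda(a)=i$. For such $\lambda$, put
\[\Pi=\Phi_a(\lambda)\prod_{\lambda(c)=i+1}\varphi(x_a-x_c),\qquad\text{so that}\qquad(2zP_{i,a})_\lambda=\big(2z-\tfrac{\eta_i}2\hbar\big)\Pi.\]
Substituting $c\mapsto-c$ shows that $\Phi_{-a}(\lambda^a)$ is the product of $\varphi(x_a-x_c)$ over all $c\neq a$ with $\lambda^a(c)=i+1$. These are the $c$ with $\lambda(c)=i+1$, together with $c=-a$ when $i=n$. Therefore
\[L_\lambda=\big(2z-\tfrac{c_{i,\tau i}}2\hbar\big)\varphi(2x_a)^{\delta_{i,n}}\,\Pi=\big(2z-\tfrac{\eta_i}2\hbar\big)\Pi.\]
For $i\neq n$ the last equality holds because $c_{i,\tau i}=\eta_i$. For $i=n$ it holds because $2z+\frac\hbar2=-2x_a$.

Thus $L$ is the part of $2zP_{i,a}$ supported where $\lambda(a)=i$. By \eqref{eq:sym}, the matrix $z_{i,a}P_{i,a}$ is unchanged when $(i,a)$ is replaced by $(\tau i,-a)$. So $L'$ is the part supported where $\lambda(-a)=\tau i$, that is, where $\lambda(a)=i+1$. All other entries of $P_{i,a}$ are zero, and \eqref{eq:EE} follows.
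\end{proof}

\subsection{Relations (\ref{Y1})--(\ref{Y6})}

Relation \eqref{Y1} holds by \eqref{eq:sym} and because the $H_{i,r}$ are diagonal.

Multiply \eqref{eq:HE} by $\sqrt{-1}\,w^s/\hbar$ and sum over $b$. The coefficients of $u^1$, $u^0$ and $u^{-r-1}$ are \eqref{Y2}, \eqref{Y3} and \eqref{Y4}.

Multiply \eqref{eq:EE} by $-z^rw^s$ and sum over $a,b$. By \eqref{eq:res} and \eqref{eq:sym}, the right side becomes
\[-2\delta_{j,\tau i}(-1)^sH_{i,r+s+1}=-2\delta_{j,\tau i}(-1)^rH_{j,r+s+1},\]
and we get \eqref{Y5}.

If $c_{ij}=0$, then $z\neq w$ by \eqref{eq:z}, so \eqref{eq:EE} gives $[E_{i,a},E_{j,b}]=\delta_{j,\tau i}\delta_{b,-a}P_{i,a}$. If moreover $j=\tau i$, then $\eta_i=0$. The same summation therefore gives $[B_{i,r},B_{j,s}]=-\delta_{j,\tau i}(-1)^sH_{i,r+s}$, which is \eqref{Y6} by \eqref{eq:sym}.

\subsection{The Serre relation}

Let $c_{ij}=-1$. For $a,b,c\in J$, abbreviate
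\[(X_1,X_2,Y)=(E_{i,a},E_{i,b},E_{j,c}),\qquad(z_1,z_2,w)=(z_{i,a},z_{i,b},z_{j,c}).\]
The left sides of \eqref{eq:EE} for the three pairs are
\[Q_0=(z_1-z_2)[X_1,X_2]-\hbar\{X_1,X_2\},\qquad Q_l=(z_l-w)[X_l,Y]+\tfrac\hbar2\{X_l,Y\}\quad(l=1,2).\]
The Jacobi identity and the identity $[X_1,\{X_2,Y\}]+[X_2,\{Y,X_1\}]+[Y,\{X_1,X_2\}]=0$, valid in any associative algebra, give
\[(z_1+z_2-2w)\big([X_1,[X_2,Y]]+[X_2,[X_1,Y]]\big)=2[X_1,Q_2]+2[X_2,Q_1]+[Q_0,Y].\]
Here $Q_0=0$ by \eqref{eq:EE}. The scalar $z_1+z_2-2w$ is nonzero, since its coefficient of $\hbar$ is $i-j$. Divide by it, multiply by $(\sqrt{-1})^3z_1^{k_1}z_2^{k_2}w^r$ and sum, to obtain
\begin{equation}\label{eq:serre}
\Sym_{k_1,k_2}[B_{i,k_1},[B_{i,k_2},B_{j,r}]]=-2\sqrt{-1}\,\Sym_{k_1,k_2}\sum_{a,b,c}\frac{z_1^{k_1}z_2^{k_2}w^r}{z_1+z_2-2w}[X_2,Q_1].
\end{equation}
If $j\neq\tau i$, then $Q_1=0$ by \eqref{eq:EE}, and \eqref{Y7} holds.

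Now let $j=\tau i$. Then $Q_1=2\delta_{c,-a}z_1P_{i,a}$, and $w=-z_1$ when $c=-a$. So the right side of \eqref{eq:serre} equals
\begin{equation}\label{eq:serre2}
4\sqrt{-1}\,(-1)^{r+1}\Sym_{k_1,k_2}\sum_bz_2^{k_2}\,\Sigma_{b,k_1+r},\qquad\Sigma_{b,m}:=\sum_a\frac{z_1^{m+1}}{3z_1+z_2}[X_2,P_{i,a}].
\end{equation}
The matrix $\Sigma_{b,m}$ is the sum of the residues, at the points $z_{i,a}$, of
\[\frac{u^{m+1}\,[X_2,H_i(u)]}{\hbar\,(3u+z_2)}.\]
This function has no other finite pole. Indeed, $-z_2/3$ is none of the $z_{i,a}$, because the denominators in \eqref{eq:serre} are nonzero. Moreover, \eqref{eq:HE} applied to $E_{i,b}$ reads
\[\big(u^2-z_2^2+\tfrac{\hbar^2}2\big)[H_i(u),X_2]=\tfrac\hbar2(3u+z_2)\{H_i(u),X_2\},\]
so $[X_2,H_i(u)]$ vanishes at $u=-z_2/3$. Hence $\Sigma_{b,m}$ is the coefficient of $u^{-1}$ at infinity:
\[\Sigma_{b,m}=\frac13\sum_{p=0}^m\Big(-\frac{z_2}3\Big)^p[X_2,H_{i,m-p}]=\frac{(-1)^{m+1}}3\sum_{p=0}^m3^{-p}z_2^p\,[X_2,H_{\tau i,m-p}],\]
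where the second equality uses \eqref{eq:sym}. Substituting this into \eqref{eq:serre2} and summing over $b$ gives
\[\frac43\Sym_{k_1,k_2}(-1)^{k_1}\sum_{p=0}^{k_1+r}3^{-p}[B_{i,k_2+p},H_{\tau i,k_1+r-p}],\]
which is the right side of \eqref{Y7}. This proves Theorem \ref{thm:rel}, and with it Theorem \ref{thm:main}. \qed

\end{document}
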